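\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Hopf subalgebras of GK-dimension two]{Hopf subalgebras of GK-dimension two without the domain hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a pointed Hopf algebra with $2\le \GK H<\infty$ over an algebraically closed field of characteristic zero. We show that $H$ has a Hopf subalgebra of Gelfand-Kirillov dimension two if its group of group-like elements is torsion-free, or abelian and not torsion, or abelian with no elements of order $2$ or $3$. The conclusion can fail for the Klein four-group, even when $H$ is prime and noetherian. This disproves a conjecture of Zhuang.
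\end{abstract}

\section{Introduction}

Much is known about Hopf algebras of Gelfand-Kirillov dimension (GK-dimension) one and two; see \cite{GZ, WZZ2} and the survey \cite{BZ}. To apply this knowledge to larger Hopf algebras one needs small Hopf subalgebras. G. Zhuang \cite{Z} proved that, over an algebraically closed field of characteristic zero, a pointed Hopf \emph{domain} $H$ with $2\le\GK H<\infty$ has a Hopf subalgebra of GK-dimension two. He conjectured that ``domain'' can be replaced by ``prime'' \cite[\S 1]{Z}, and suggested that the hypothesis can be removed altogether \cite[Remark 5.14]{Z}. He verified this for group algebras and for connected Hopf algebras, and we know of no later progress. We show that both statements are false in general, but that the theorem survives, with no condition on the ring $H$, under conditions on the group-like elements.

Write $G=G(H)$, and let $G_0$ be the subgroup generated by those $g\in G$ for which there is a $(1,g)$-primitive element outside $k[G]$.

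\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $H$ be a pointed Hopf algebra over an algebraically closed field $k$ of characteristic $0$, with $2\le\GK H<\infty$. Then $H$ has a Hopf subalgebra of GK-dimension $2$ in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $G$ is torsion-free.
\item[\textup{(2)}] $G_0$ is abelian and $G$ has an element of infinite order.
\item[\textup{(3)}] $G_0$ is abelian and has no element of order $2$ or $3$.
\end{enumerate}
\end{theorem}

If $H$ is a domain, then $G$ is torsion-free, so case (1) already contains Zhuang's existence theorem. Some condition on the group is necessary.

\begin{theorem}[Examples \ref{counter} and \ref{counter2}]\label{intro2}
There is a prime noetherian pointed Hopf algebra of GK-dimension $3$, with $G=(\mathbb{Z}/2)^2$, that has no Hopf subalgebra of GK-dimension $2$. Moreover, every torsion abelian group containing $(\mathbb{Z}/2)^2$ is the group of group-like elements of a pointed Hopf algebra of GK-dimension $3$ with no such subalgebra.
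\end{theorem}

Among abelian groups, the two theorems leave undecided only the torsion groups that have an element of order $2$ or $3$ and do not contain $(\mathbb{Z}/2)^2$.

Once zero divisors are allowed, the skew-primitive elements may generate a Hopf subalgebra $K$ that is a finite module over $k[G]$. The key step is to produce an element that is skew-primitive modulo $K$, behaves like a polynomial variable, and normalizes $K$. Section 3 develops the growth estimates for such elements. Section 4 determines $K$ and proves the normalizing property. Both theorems are proved in Section 5.

We rely on classification results for Nichols algebras \cite{AAH, AG1, AG2, AKM, He}, which are stated in Section 2. Elements that are skew-primitive modulo a Hopf subalgebra underlie the primitive cohomology of \cite{WZZ2}. The device of treating a defining relation as a new vertex of a Dynkin diagram comes from \cite{AS2, An1, ACS}. Lower bounds for growth by ordered products of skew-primitive elements appear in \cite{WZZ1}.

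\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $0$. Our general references are \cite{Mont, KL, AS1}.

Let $H$ be a pointed Hopf algebra and $G=G(H)$. For $g\in G$ put
$$\delta_g(z)=\Delta(z)-z\ot 1-g\ot z,\qquad P_g(H)=\ker\delta_g .$$
The elements of $P_g(H)$ are the $(1,g)$-primitive elements, and we call them \textbf{skew-primitive of degree $g$}. The group $G$ acts on $H$ by conjugation, written $\gamma\cdot z$. The coradical filtration gives $\gr H=R\# k[G]$, and
$$V=V(H):=R(1)=\bigoplus_{g\in G}V_g,\qquad V_g=P_g(H)/k(1-g),$$
is a Yetter-Drinfeld module over $G$. The coalgebra $R$ embeds $G$-equivariantly in the tensor coalgebra $T^c(V)$, and it contains the Nichols algebra $\B(V)$. Passing to an associated graded algebra does not increase GK-dimension \cite[Lemma 6.5]{KL}, so $\GK\B(V)\# k[G]\le \GK H$. The embedding of $R$ also gives
\begin{equation}\label{rankone}
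|G|<\infty\ \text{ and }\ \dim V\le 1\quad\Longrightarrow\quad \GK H\le 1,
\end{equation}
since then $\dim H_n\le (n+1)|G|$.

Let $\Gamma$ be an abelian group. A \textbf{weight} is a pair $\lambda=(g,\chi)\in\Gamma\times\widehat{\Gamma}$, and we write the group of weights additively. A non-zero vector of degree $g$ on which $\Gamma$ acts by $\chi$ is a \textbf{weight vector} of weight $\lambda$. For $\lambda'=(g',\chi')$ put
$$q(\lambda)=\chi(g),\qquad \tq(\lambda,\lambda')=\chi(g')\chi'(g).$$
We call $\lambda$ \textbf{even} if $q(\lambda)=1$, and \textbf{odd} otherwise.

Let $U$ be a Yetter-Drinfeld module over $\Gamma$ with a basis of weight vectors $x_1,\dots,x_\theta$ of weights $\lambda_1,\dots,\lambda_\theta$. Put $q_{ii}=q(\lambda_i)$ and $\tq_{ij}=\tq(\lambda_i,\lambda_j)$, and write $\B(U)=T(U)/J$. The weights of $J/(UJ+JU)$ are the \textbf{relation weights} of $U$.

The first assertion of the next theorem is the main result of \cite{AG2}. The listed consequences are read from Heckenberger's classification \cite{He}.

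\begin{theorem}\label{diag}
If $\GK\B(U)<\infty$, then the root system of $U$ is finite. In particular:
\begin{enumerate}
\item[\textup{(1)}] If $q_{ii}=1$, then $\tq_{ij}=1$ for all $j$.
\item[\textup{(2)}] If all $q_{ii}$ and $\tq_{ij}$ are roots of unity and no $q_{ii}$ equals $1$, then $\dim\B(U)<\infty$.
\item[\textup{(3)}] If $q_{ii}$ and $q_{jj}$ are roots of unity and $\tq_{ij}$ is not, then $q_{ii}=q_{jj}=-1$.
\item[\textup{(4)}] If $|\Gamma|$ is finite and prime to $6$, then $U$ is of finite Cartan type. That is, $\tq_{ij}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type.
\end{enumerate}
\end{theorem}

\begin{theorem}\cite[Theorem 6.3]{AKM}\label{rigid}
If $\dim\B(U)<\infty$, then no $\lambda_i$ is a relation weight of $U$.
\end{theorem}

\begin{theorem}\cite[\S\S 1.1, 2.2, 3]{AG1}\label{lift}
Assume $\dim \B(U)<\infty$. There is a minimal homogeneous generating set $\mathcal{S}_0\sqcup\dots\sqcup\mathcal{S}_\ell$ of $J$, in which the powers of the Cartan root vectors come last, with the following property. Let $(g_r,\chi_r)$ be the weight of a generator $r$, and put $\mathfrak{u}_0=T(U)\# k[\Gamma]$. Once $\mathfrak{u}_j$ is defined, it contains, for each $r\in\mathcal{S}_j$, an element $\tilde r\in P_{g_r}(\mathfrak{u}_j)$ on which $\Gamma$ acts by $\chi_r$. Choose any scalars $c_r$, with $c_r=0$ if $\chi_r\ne\epsilon$ or $g_r=1$, and put
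$$\mathfrak{u}_{j+1}=\mathfrak{u}_j/\big(\tilde r-c_r(1-g_r) : r\in\mathcal{S}_j\big).$$
Then $\mathfrak{u}_{j+1}$ is a deformation of $\big(T(U)/(\mathcal{S}_0,\dots,\mathcal{S}_j)\big)\# k[\Gamma]$ by a Hopf $2$-cocycle that does not change multiplication by elements of $\Gamma$. In particular, $\mathfrak{u}_{\ell+1}$ is a free $k[\Gamma]$-module of rank $\dim\B(U)$.
\end{theorem}

We also need two results on non-semisimple actions.

\begin{theorem}\cite[Theorems 1.2.2 and 8.1.3]{AAH}\label{blocks}
Let $W=ka\oplus kb$ be a Yetter-Drinfeld module concentrated in degree $h$, and suppose that $g\cdot a=\alpha a$ and $g\cdot b=\alpha(b+a)$ for some $g\in\Gamma$.
\begin{enumerate}
\item[\textup{(1)}] If $g=h$ and $\GK\B(W)<\infty$, then $\alpha=\pm1$.
\item[\textup{(2)}] Suppose that $h$ acts on $W$ by a scalar, and let $x$ be a weight vector of degree $g$ with $h\cdot x=\beta x$. If $\GK\B(W\oplus kx)<\infty$, then $h$ acts on $W$ by $-1$, $g\cdot x=\pm x$, and $\alpha\beta=\pm1$.
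\end{enumerate}
\end{theorem}

\section{Skew-primitive elements over a Hopf subalgebra}

In this section and the next, $H$ is pointed, $\GK H<\infty$, and $G$ is finitely generated abelian. All Hopf subalgebras are assumed to contain $G$. Note that any sub-bialgebra containing $G$ is a Hopf subalgebra.

Let $L$ be a Hopf subalgebra. We say that $z$ is \textbf{skew-primitive over $L$}, of degree $g$, if $\delta_g(z)\in L\ot L$. Put
$$E_g(L)=\{z\in H : \delta_g(z)\in L\ot L\}/L,\qquad E(L)=\bigoplus_{g\in G}E_g(L)\subset H/L .$$
This is a Yetter-Drinfeld module over $G$, and $E(k[G])=V$. We often use the same letter for a class and a representative. For a submodule $Z\subset E(L)$, let $L\langle Z\rangle$ be the Hopf subalgebra generated by $L$ and the representatives of $Z$.

Let $C$ be a subcoalgebra not contained in $L$. Applying \cite[Theorem 5.4.1]{Mont} to an element of $C\setminus L$ of least coradical degree, we find
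\begin{equation}\label{TW}
w\in C\setminus L\ \text{ and }\ h\in G\ \text{ such that $wh$ is skew-primitive over $L$.}
\end{equation}
In particular, $E(L)\ne0$ whenever $L\neq H$.

\begin{lemma}\label{lower}
For every submodule $Z\subset E(L)$,
$$\GK\B(V(L)\oplus Z)\# k[G]\le\GK L\langle Z\rangle.$$
Hence Theorem \ref{diag} applies to any finite independent set of weight vectors in $V(L)\oplus E(L)$. If $V(L)\oplus Z$ contains $n$ independent even weight vectors, then $\GK L\langle Z\rangle\ge n+\GK k[G]$.
\end{lemma}

\begin{proof}
Filter $L\langle Z\rangle$ by giving degree $0$ to $L$ and degree $1$ to the representatives of $Z$. This is a bialgebra filtration. The associated graded bialgebra $A$ is a pointed Hopf algebra with group $G$. The elements of $Z$ are skew-primitive in $A$, so $V(L)\oplus Z\subset V(A)$. The inequality follows. By Theorem \ref{diag}(1), $n$ independent even weight vectors generate a quantum affine $n$-space in the Nichols algebra, which gives the last statement.
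\end{proof}

\begin{lemma}\label{locfin}
The action of $G$ on $H$ is locally finite.
\end{lemma}

\begin{proof}
Since $R(n)\subset V^{\ot n}$ and $G$ is finitely generated abelian, it suffices to show that each $\gamma\in G$ acts locally finitely on each $V_h$. Suppose that $y\in V_h$ and that the vectors $y_i=\gamma^i\cdot y$, $i\ge0$, are independent. For each $n$ there is a skew derivation $\partial$ of $\B(V)$ with
$$\partial(uv)=\partial(u)(h\cdot v)+u\,\partial(v),\qquad \partial(y_n)=1,\qquad \partial(y_i)=0\ \ (i<n).$$
If $u$ is a polynomial in $y_0,\dots,y_{n-1}$, then $\partial(u)=0$ and $\partial(uy_n)=u$. By induction, the $2^n$ elements
$$y^{e_0}\gamma\, y^{e_1}\gamma\cdots y^{e_{n-1}}\gamma=y_0^{e_0}\cdots y_{n-1}^{e_{n-1}}\gamma^n,\qquad e_i\in\{0,1\},$$
are independent. So $\B(V)\# k[G]$ has infinite GK-dimension, a contradiction.
\end{proof}

Thus $V$ and $E(L)$ are direct sums of generalized weight spaces. We say that $z$ \textbf{normalizes} $L$ if $zL\subset Lz+L$. It is enough to check this on algebra generators of $L$. A weight vector of $E(L)$ always satisfies $z\gamma\in Lz+L$ for $\gamma\in G$.

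\begin{lemma}\label{upper}
If a weight vector $z\in E_g(L)$ normalizes $L$, then $\GK L\langle z\rangle\le\GK L+1$.
\end{lemma}

\begin{proof}
We first observe that if $w\notin B$ is skew-primitive over a Hopf subalgebra $B$, then $1$ and $w$ are left linearly independent over $B$. Indeed, suppose $b\in B$ and $bw\in B$. Applying $\Delta$ gives $\sum b_1\bar w\ot b_2=0$ in $(H/B)\ot B$. Hence $\bar w\ot b=\sum S^{-1}(b_2)b_1\bar w\ot b_3=0$, and $b=0$.

We may therefore write $za=\sigma(a)z+D(a)$ for $a\in L$, where $\sigma$ is an algebra endomorphism of $L$ and $D$ is a $\sigma$-derivation. Computing $\Delta(za)$ modulo $H\ot L$ gives $\sum ga_1\ot\sigma(a_2)=\sum\sigma(a)_1g\ot\sigma(a)_2$. So
$$\sigma(a)=\sum\epsilon(\sigma(a_2))\,ga_1g^{-1},$$
and $\sigma$ preserves every $G$-stable subcoalgebra of $L$.

By Lemma \ref{locfin}, every finite subset of $L\langle z\rangle$ lies in the algebra generated by a finite-dimensional $G$-stable subcoalgebra $C=W+kz$, with $W\subset L$. We may assume that $W$ contains $1$ and a symmetric generating set of $G$. Put $X_n=C^n\cap L$, and let $B_n$ be the Hopf subalgebra generated by $X_n$. Then $\sigma(X_n)\subset X_n$, and so $D(X_n)\subset X_{n+1}$.

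Suppose that $B_n\ne B_{n+1}$ for all $n\ge1$. By \eqref{TW} and the first paragraph, there are $w_n\in X_{n+1}$ such that $1$ and $w_n$ are left independent over $B_n$. The $2^n$ products $w_{i_1}\cdots w_{i_s}$ with $1\le i_1<\dots<i_s\le n$ are then independent, and they lie in $C^{n(n+1)}$. This contradicts $\GK H<\infty$.

So $B_n=B_{n+1}$ for some $n$. Put $X=X_n$. Then $D(X)\subset X^c$ for some $c\ge1$, whence $zX^j\subset X^jz+X^{j+c-1}$. It follows that $C^m\subset\sum_{i\le m}X^{cm}z^i$ for all $m$, which gives the bound.
\end{proof}

\section{The Hopf subalgebra generated by the odd skew-primitive elements}

In this section we assume in addition that
\begin{equation}\label{torsion}
q(\lambda)\text{ and }\tq(\lambda,\mu)\text{ are roots of unity for all weights $\lambda,\mu$ of $V$.}
\end{equation}
Put $\Gamma=G$ if $G$ is finite, and $\Gamma=G_0$ otherwise. Unless we say otherwise, weights in this section are taken with respect to $\Gamma$. This does not affect the values of $q$ and $\tq$. Note that $E_g(L)\ne0$ implies $g\in\Gamma$, because a representative of least coradical degree yields a non-zero element of degree $g$ in $R\subset T^c(V)$.

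We say that a Hopf subalgebra $L$ is of \textbf{type I} if $V(L)$ has no even weight. It is of \textbf{type II} if $|G|$ is finite and prime to $6$, and the even weight vectors of $V(L)$ span a line.

\begin{lemma}\label{relation}
Let $U'\subset V(L)$ be spanned by finitely many odd weight vectors. If a relation weight $\lambda$ of $U'$ is a weight of $V(L)\oplus E(L)$, then $\lambda$ is even.
\end{lemma}

\begin{proof}
Let $y\in V(L)\oplus E(L)$ have weight $\lambda$, and suppose that $\lambda$ is odd. As $\lambda$ is a sum of weights of $U'$, condition \eqref{torsion} holds for $U'+ky$. By Lemma \ref{lower} and Theorem \ref{diag}(2), $\B(U'+ky)$ is finite-dimensional. Since $\lambda$ is still a relation weight of $U'+ky$, this contradicts Theorem \ref{rigid}.
\end{proof}

\begin{lemma}\label{twin}
Assume that $|G|$ is finite and prime to $6$. Let $\lambda$ be an odd weight of $V(L)$, and let $\tau$ be an even weight with $\tq(\lambda,\tau)=1$. Then $\lambda+\tau$ is not a weight of $E(L)$.
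\end{lemma}

\begin{proof}
Otherwise $V(L)\oplus E(L)$ contains two independent weight vectors with $q_{11}=q_{22}=q(\lambda)$ and $\tq_{12}=q(\lambda)^2$. The order $N$ of $q(\lambda)$ is at least $5$, and the Cartan integers are $a_{12}=a_{21}=2-N\le-3$. This is not of finite type, contrary to Lemma \ref{lower}.
\end{proof}

\begin{lemma}\label{even}
Let $L$ be of type I or II. Suppose that $\Gamma$ acts semisimply on $W=V(L)$ and that $\gr L=\B(W)\# k[G]$. Then every weight vector of $E(L)$ that has no skew-primitive representative is even.
\end{lemma}

\begin{proof}
Let the vector have weight $\lambda$, and choose a representative of least coradical degree $m$. Then $m\ge2$. Its leading term gives an element $\bar z\in R(m)\setminus\B(W)$, of weight $\lambda$ modulo $\B(W)$, whose reduced coproduct lies in $\B(W)\ot\B(W)$.

Identify the homogeneous component $\B^j(W)$ with the image of the quantum symmetrizer in $W^{\ot j}$. There is a submodule $W'\subset W$, spanned by finitely many weight vectors, such that $\bar z$ represents a non-zero class in
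$$\big((W'\ot\B^{m-1}(W'))\cap(\B^{m-1}(W')\ot W')\big)\big/\B^m(W').$$
This space is dual to the space of minimal relations of degree $m$ for the transposed braiding matrix. Those relations are obtained from the relations of $W'$ by reversing words. Hence $\lambda$ is a relation weight of $W'$.

If $W'$ has only odd weights, Lemma \ref{relation} applies. Otherwise $L$ is of type II and $W'=U'\oplus kt$, with $U'$ odd and $t$ of even weight $\tau$. By Theorem \ref{diag}(1), $\B(W')$ is a twisted tensor product of $\B(U')$ and $k[t]$. Its relation weights are those of $U'$ and the sums $\lambda'+\tau$, with $\lambda'$ a weight of $U'$. Now apply Lemmas \ref{relation} and \ref{twin}.
\end{proof}

Let $U\subset V$ be the span of all odd weight vectors. It is $G$-stable. An odd weight has a non-trivial character, so each odd weight vector lifts uniquely to a skew-primitive eigenvector in $H$. We regard $U$ as a subspace of $H$ in this way, and we let $K$ be the Hopf subalgebra generated by $G$ and $U$. The group $\Gamma$ acts semisimply on $K$.

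\begin{proposition}\label{structure}
If $K$ is of type I, then $\GK K=\GK k[G]$. If $K$ is of type II, then $\GK K=1$. In both cases $\gr K=\B(V(K))\# k[G]$.
\end{proposition}

\begin{proof}
By Lemma \ref{locfin}, $K$ is the directed union of the Hopf subalgebras $K'$ generated by $G$ and a finite-dimensional Yetter-Drinfeld submodule $U'\subset U$ over $G$. By Theorem \ref{diag}(2), $\dim\B(U')<\infty$.

Consider the Hopf algebra map $\mathfrak{u}_0=T(U')\# k[\Gamma]\to K$, with the notation of Theorem \ref{lift}. Suppose that it factors through $\mathfrak{u}_j$, and that no $r\in\mathcal{S}_j$ has the weight of a vector of $V(K)$. Then the image of $\tilde r$ is $c_r(1-g_r)$ for some scalar $c_r$. We have $c_r=0$ if $\chi_r\ne\epsilon$, and we may take $c_r=0$ if $g_r=1$. So the map factors through $\mathfrak{u}_{j+1}$.

Let $K$ be of type I. By Lemma \ref{relation}, the argument above applies to every $j$. Hence $K'$ is generated as a $k[G]$-module by $\dim\B(U')$ elements. On the other hand, $K'$ is free over $k[G]$ and $\gr K'\supset\B(U')\# k[G]$. So this inclusion is an equality, and $\GK K'=\GK k[G]$. Both assertions pass to the union $K$.

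Now let $K$ be of type II. Then $U'$ is of finite Cartan type, and its defining relations are the quantum Serre relations $(\ad x_i)^{1-a_{ij}}x_j$ and the powers of root vectors \cite{AS2}. Let $\mu$ be the weight of such a Serre relation. Then $\tq(\mu,\lambda_i)=q_{ii}^{2-a_{ij}}$. This differs from $1$ unless $a_{ij}=-3$ and $q_{ii}^5=1$, in which case $\tq(\mu,\lambda_j)=q_{ii}^{-6}\ne1$. By Theorem \ref{diag}(1) and Lemma \ref{relation}, $\mu$ is not a weight of $V(K)$. So $K'$ is a quotient of a cocycle deformation $\mathfrak{u}$ of $\widetilde\B\# k[G]$, where $\widetilde\B$ is defined by the Serre relations alone.

The powers of the root vectors generate a braided Hopf subalgebra $\mathcal{Z}\subset\widetilde\B$, over which $\widetilde\B$ is a finite module \cite[Theorem 2.6]{AS2}, \cite{An2}. A cocycle deformation changes neither the subcoalgebras nor the product of two subcoalgebras. Thus $\mathcal{Z}\# k[G]$ is a Hopf subalgebra of $\mathfrak{u}$, and $K'$ is a finite module over its image $Y$.

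We claim that $V(Y)$ has no odd weight. Let $N_i$ be the order of $q_{ii}$; it is constant on each component of the Dynkin diagram. Every character of $G$ occurring in $Y$ is the character $\chi$ of some weight $\tau=(g,\chi)\in\sum_i\mathbb{Z}N_i\lambda_i$. Since all finite-dimensional submodules of $U$ are of Cartan type, $q(\tau)=1$ and $\tq(\tau,\lambda)=1$ for every weight $\lambda$ of $U$. If $\lambda=(h,\chi)$ were an odd weight of $V(Y)$, we would get
$$1=\tq(\tau,\lambda)=\chi(g)\chi(h)=q(\lambda),$$
which is absurd. Hence $\dim V(Y)\le1$, and $\GK K'=\GK Y\le1$ by \eqref{rankone}. As $V(K)$ has an even weight, $\GK K=1$.

Finally, suppose that $L=\B(V(K))\# k[G]$ is properly contained in $\gr K$. Applying Lemma \ref{even} inside $\gr K$, we find an even weight in $E(L)$. Then $\GK\gr K\ge2$ by Lemma \ref{lower}, a contradiction.
\end{proof}

\begin{proposition}\label{normal}
Let $K$ be of type I or II. Then every even weight vector $z$ of $E(K)$, with respect to $G$, normalizes $K$.
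\end{proposition}

\begin{proof}
Let $z$ have weight $(g,\chi)$, and choose the representative in the generalized $\chi$-eigenspace of $\Gamma$. Let $x\in U$ have weight $(h,\psi)$, and put $w=zx-\psi(g)xz$. We must show that $w\in K$.

By Theorem \ref{diag}(1), $\psi(g)\chi(h)=1$. Therefore, modulo $K\ot K$,
$$\delta_{gh}(w)\equiv(zh-\psi(g)hz)\ot x+(gx-\psi(g)xg)\ot z\equiv0 .$$
So $w$ is skew-primitive over $K$.

Next we show that $\Gamma$ acts on $w$ by $\chi\psi$. This is clear if $G$ is finite, so let $K$ be of type I. For $\gamma\in\Gamma$, put $u=\gamma\cdot z-\chi(\gamma)z\in K$. Since $\Gamma$ acts semisimply on $K\ot K$, we have $\delta_g(u)=(\gamma-\chi(\gamma))\cdot\delta_g(z)=0$. As $V(K)$ has no even weight, $u\in k(1-g)$. If $u\ne0$, then $\chi$ is trivial on $\Gamma$, so $\psi(g)=1$ and $u$ commutes with $x$. In either case $ux-\psi(g)xu=0$, and the claim follows.

The weight $(gh,\chi\psi)$ is odd, since $\chi\psi(gh)=\psi(h)$. By Proposition \ref{structure} and Lemma \ref{even}, $w=w'+p$ with $w'\in K$ and $p\in P_{gh}(H)$. We may project $w'$ and $p$ to the generalized $\chi\psi$-eigenspace. Then $\Gamma$ acts by $\chi\psi$ on $w'$, hence also on $p$. Thus $p\in U$, and $w\in K$.
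\end{proof}

\section{Main Theorem}

We treat abelian groups of rank one and finite abelian groups separately, and then reduce the theorem to these two cases. The examples at the end show what goes wrong in general.

\begin{proposition}\label{infinite}
Let $H$ be pointed with $2\le\GK H<\infty$. If $G$ is finitely generated abelian of rank one, then $H$ has a Hopf subalgebra of GK-dimension $2$.
\end{proposition}

\begin{proof}
Suppose that $V$ has a weight vector $z$ for which $q$ is $1$ or is not a root of unity. Then $\B(kz)=k[z]$, and $G$ and $z$ generate a Hopf subalgebra of GK-dimension $2$, by Lemmas \ref{lower} and \ref{upper}. So assume that all weights $\lambda$ of $V$ are odd and that all $q(\lambda)$ are roots of unity.

Suppose that $x,y\in V$ are weight vectors for which $\tq$ is not a root of unity, and lift them to eigenvectors in $H$. By Theorem \ref{diag}(3), both have $q=-1$. Then $x^2$ and $y^2$ are skew-primitive of even weight, so they lie in $k[G]$. The Hopf subalgebra generated by $G$, $x$ and $y$ is therefore spanned over $k[G]$ by alternating words, and has at most quadratic growth. Its GK-dimension is exactly $2$, because the braided commutator of $x$ and $y$ generates a polynomial ring in $\B(kx\oplus ky)$.

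We may thus assume \eqref{torsion}. The Hopf subalgebra $K$ of Section 4 is of type I, so $\GK K=1$ and $K\ne H$. It suffices to find an even weight vector $z\in E(K)$, for then $\GK K\langle z\rangle=2$ by Proposition \ref{normal} and Lemmas \ref{lower} and \ref{upper}. If $U=V$, every weight vector of $E(K)$ is even by Lemma \ref{even}, and we are done.

Assume that $U\ne V$. Then some $g$ with $V_g\neq0$ acts non-semisimply on $V$. Choose $a,b\in V_h$ in one generalized weight space, with $g\cdot a=\alpha a$ and $g\cdot b=\alpha(b+a)$. As $G$ has rank one, the unipotent part of any element of $G$ is a rational power of that of $g$. Hence $ka+kb$ is $G$-stable, $a\in U$, and an element of $G$ acts semisimply on $ka+kb$ if and only if it has finite order. Lift $a$ and $b$ equivariantly to $P_h(H)$.

In each of three cases we exhibit an element $z\notin K$ that is skew-primitive over $K$ and on which its own degree acts with generalized eigenvalue $1$. This shows that $E(K)$ has an even weight. The elements $z$ are modelled on PBW generators of the Nichols algebras in \cite{AAH}. To see that $z\notin K$, we check that its leading term in $T^c(V)$ is not in $\B(U)$; by the multigrading, this can be done in the variables that occur.

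\emph{Case 1: $h$ has infinite order.} After rescaling $a$, we may take $g=h$. Then $\alpha=-1$ by Theorem \ref{blocks}(1). For $z=ab+ba$ we have $\delta_{h^2}(z)=-ah\ot a$. The leading term of $z$ is $-a\ot a$, whereas $\B^2(ka)=0$.

In the remaining cases $h$ has finite order. Let $x\in U$ be a weight vector for $G$ of degree $g$, with $h\cdot x=\beta x$. By Theorem \ref{blocks}(2), $h$ acts on $a$ and $b$ by $-1$, $g\cdot x=-x$, and $\alpha\beta=\pm1$. Put $f=gh$, $u=ax-\beta xa$ and $v=bx-\beta xb$. Then
$$\delta_f(u)=(1-\alpha\beta)ag\ot x,\qquad \delta_f(v)=\big((1-\alpha\beta)b-\alpha\beta a\big)g\ot x .$$

\emph{Case 2: $\alpha\beta=1$.} Take $z=v$. Its leading term is $-a\ot x$, whereas $\B(ka\oplus kx)$ is spanned in this multidegree by $a\ot x+\beta x\ot a$.

\emph{Case 3: $\alpha\beta=-1$.} Since $V$ has no even weight, $x^2=\kappa(1-g^2)$ for a scalar $\kappa$, and $y^2\in k(1-h^2)$ for all $y\in ka+kb$. The quadratic map $y\mapsto y^2$ is $G$-invariant. It is therefore invariant under the unipotent part of $g$, which sends $b$ to $b+a$. This forces $a^2=0$ and $ab+ba=0$. If $\kappa\ne0$, conjugating $x^2$ by $h$ gives $\beta^2=1$, so that $\alpha=-\beta$. From these relations we obtain
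\begin{gather*}
ua-\alpha au=0,\qquad (ub-\alpha bu)+(va-\alpha av)=0,\\
xu-\alpha ux=0,\qquad xv-\alpha vx=2\beta\kappa\, ag^2 .
\end{gather*}
Take $z=uv+vu$, and put $c=2b+a$. We have $f\cdot u=-u$, $f\cdot v=-(v+u)$ and $f\cdot c=-\alpha(c+2a)$. Expanding $\Delta(u)\Delta(v)+\Delta(v)\Delta(u)$ gives
\begin{align*}
\delta_{f^2}(z)={}&-uf\ot u+\big(uc-\alpha cu+2va-2\alpha a(v+u)\big)g\ot x\\
&+cgf\ot(xu-\alpha ux)-2\alpha\, agf\ot ux+2agf\ot(xv-\alpha vx)\\
&+2\alpha\big(a(c+2a)+ca\big)g^2\ot x^2\\
={}&-uf\ot u-2\alpha\, aug\ot x-2\alpha\, agf\ot ux+4\beta\kappa\, agf\ot ag^2 .
\end{align*}
This lies in $K\ot K$. In $T^c(V)$ we have $axa=2\,a\ot x\ot a$ and $xax=2\,x\ot a\ot x$. Since $-2\alpha\,au=-2axa$, the leading term of $z$ is $-4\,a\ot x\ot a\ot x$. In this multidegree, $\B(ka\oplus kx)$ is spanned by $axax$ and $xaxa$, and both are multiples of
$$a\ot x\ot a\ot x-\beta^2\,x\ot a\ot x\ot a .$$
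So $z\notin K$, and the proof is complete.
\end{proof}

\begin{proposition}\label{finite}
Let $H$ be pointed with $2\le\GK H<\infty$. If $G$ is finite abelian of order prime to $6$, then $H$ has a Hopf subalgebra of GK-dimension $2$.
\end{proposition}

\begin{proof}
Condition \eqref{torsion} holds, and $G$ acts semisimply on $H$. We represent all weight vectors by eigenvectors.

If $V$ has two independent even weight vectors, put $L=k[G]$. Otherwise $K$ is of type I or II. It contains all odd skew-primitive elements, so all weights of $E(K)$ are even by Lemma \ref{even}. If $K$ is of type II, then $\GK K=1$, and any weight vector $z\in E(K)$ gives $\GK K\langle z\rangle=2$, by Proposition \ref{normal} and Lemmas \ref{lower} and \ref{upper}. If $K$ is of type I, put $L=K$.

In both remaining cases $\GK L=0$, and the even weight vectors of $E(L)$ normalize $L$. They span a space $E^+$, which is finite-dimensional by Lemma \ref{lower}. Let $\{z_i\}$ be a basis of $E(L)$ consisting of weight vectors, of weights $\lambda_i=(g_i,\chi_i)$.

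\emph{Step 1.} Put $F=\Delta^{-1}(L\ot H+H\ot L)$. We claim that
\begin{equation}\label{F}
F=L\oplus\bigoplus_i Lz_i\qquad\text{and}\qquad\dim E^+\ge2 .
\end{equation}
For $L=k[G]$ this follows from \cite[Theorem 5.4.1]{Mont} and the choice of $L$. Let $L=K$. The wedge powers of $L$ form a Hopf algebra filtration of $H$. Its associated graded Hopf algebra is $H'=R'\# L$, where $R'$ embeds in $T^c(Z)$ for $Z=R'(1)$. Here $F/L\cong L\ot Z$, and $Z$ is the space of right coinvariants of $F/L$. The socle of the left $L$-comodule $Z$ is $E(L)$.

Suppose that $Z\ne E(L)$. Then there is an eigenvector $y\in Z\setminus E(L)$, with character $\chi$ say, whose coaction has the form $h\ot y+\sum_i a_i\ot z_i$. By coassociativity, each $a_ig_i^{-1}$ is skew-primitive of degree $hg_i^{-1}$, and $G$ acts on it by $\chi\chi_i^{-1}$. Not all $a_i$ lie in $k[G]$, since otherwise $y$ would be in the socle. So $(h,\chi)=\lambda+\lambda_i$ for some $i$ and some weight $\lambda$ of $V(L)$. In $H'$, the element $y$ is skew-primitive over the Hopf subalgebra generated by $L$ and the $z_i$. It does not belong to that subalgebra, whose degree-one part is $\bigoplus_i Lz_i$. This contradicts Lemma \ref{twin}, applied in $H'$. Hence $Z=E(L)$.

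If $Z=0$, then $H=L$. If $Z=kz$, then $R'(n)=kz^n$ for all $n$, so $H=L\langle z\rangle$. In both cases $\GK H\le1$ by Lemma \ref{upper}. This proves \eqref{F}.

\emph{Step 2.} For $z_i,z_j\in E^+$, put
$$[z_i,z_j]=z_iz_j-\chi_j(g_i)z_jz_i,\qquad M_{ij}=L+Lz_i+Lz_j .$$
Since $\chi_j(g_i)\chi_i(g_j)=1$, and since $z_i$ and $z_j$ normalize $L$, we have
$$\delta_{g_ig_j}([z_i,z_j])\in M_{ij}\ot L+L\ot M_{ij}.$$
So $[z_i,z_j]\in F$, and its class in $F/M_{ij}$ is right coinvariant of weight $\lambda_i+\lambda_j$. By \eqref{F},
\begin{equation}\label{bracket}
[z_i,z_j]\in M_{ij}+\operatorname{span}\{z_l : \lambda_l=\lambda_i+\lambda_j\}.
\end{equation}
We claim that, for a suitable basis, there are $i\ne j$ with $[z_i,z_j]\in M_{ij}$.

Suppose first that some basis vector $z_1$ has weight $0$. Fix a weight $\lambda$ of $E^+/kz_1$. Project $[z_1,z]$ to $\bigoplus_{l\ne1}Lz_l$ and apply the counit to the coefficients. By \eqref{bracket}, this defines a linear operator on the span of the $z_l$ with $l\ne1$ and $\lambda_l=\lambda$. Change the basis of this span so that $z_2$ is an eigenvector. Then \eqref{bracket} gives $[z_1,z_2]\in M_{12}$.

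Now suppose that $0$ is not a weight of $E^+$, and that the claim fails. By \eqref{bracket}, $\lambda_i+\lambda_j$ is a weight of $E^+$ for all distinct $z_i,z_j\in E^+$. It follows that $\lambda_i\notin\mathbb{Z}\lambda_j$ for all such pairs, since otherwise adding $\lambda_j$ repeatedly would produce the weight $0$. Take distinct $z_1,z_2\in E^+$. Then the whole coset $\lambda_1+\mathbb{Z}\lambda_2$ consists of weights of $E^+$. As $|G|$ is odd, $\lambda_1+\lambda_2\ne\lambda_1-\lambda_2$, so their sum $2\lambda_1$ is a weight of $E^+$. It differs from $\lambda_1$ and lies in $\mathbb{Z}\lambda_1$, a contradiction.

\emph{Step 3.} Take $i\ne j$ as in Step 2. By Lemma \ref{upper}, $L'=L\langle z_i\rangle$ has GK-dimension at most $1$. By Lemma \ref{lower}, $L\langle z_i,z_j\rangle$ has GK-dimension at least $2$. So $z_j$ is a non-zero weight vector of $E(L')$, and it normalizes $L'$ because $[z_i,z_j]\in M_{ij}$. By Lemma \ref{upper}, $\GK L\langle z_i,z_j\rangle=2$.
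\end{proof}

\begin{theorem}\label{main}
Let $H$ be a pointed Hopf algebra with $2\le\GK H<\infty$. Then $H$ has a Hopf subalgebra of GK-dimension $2$ in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $G$ is torsion-free.
\item[\textup{(2)}] $G_0$ is abelian and $G$ has an element of infinite order.
\item[\textup{(3)}] $G_0$ is abelian and has no element of order $2$ or $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\GK H>2$. Choose a finite-dimensional subcoalgebra $C$ that generates an algebra of GK-dimension greater than $2$. Enlarge $C$ so that it contains the inverses of its group-like elements and, if $G$ has one, an element of infinite order. Then $C$ generates a Hopf subalgebra whose group is generated by $G(C)$ \cite[Lemma 5.5.1]{Mont}. This subalgebra inherits the hypothesis, so we may assume that $G$ is finitely generated.

If $\GK k[G]\ge2$, then $G$ contains $\mathbb{Z}^2$ by \cite[Proposition 5.9]{Z}, and we are done. Otherwise $G$ is finite or virtually infinite cyclic \cite[Chapter 11]{KL}. In case (1), $G$ is then trivial or infinite cyclic, so (2) or (3) holds. Thus $G_0$ is abelian in all cases.

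We choose an abelian subgroup $G'\supset G_0$ of finite index in $G$. If $G$ is finite or $G_0$ is infinite, take $G'=G_0$. Otherwise some element of infinite order centralizes the finite normal subgroup $G_0$, and we adjoin it to $G_0$.

By \cite[Theorem 3.2]{Mont2}, the link-indecomposable component $H_{(1)}$ is a Hopf subalgebra with group $G_0$, and $H$ is a crossed product of $H_{(1)}$ with $G/G_0$. So $H'=H_{(1)}k[G']$ is a Hopf subalgebra with group $G'$, and $H$ is a finite $H'$-module. Hence $\GK H'=\GK H$ by \cite[Proposition 5.5]{KL}. If $G$ is infinite, apply Proposition \ref{infinite} to $H'$. If $G$ is finite, then (3) holds, and Proposition \ref{finite} applies to $H'$.
\end{proof}

Step 2 in the proof of Proposition \ref{finite} uses that $|G|$ is odd. For the Klein four-group, the three non-zero weights can be closed under sums of distinct elements. This leads to the following example, which is the bosonization of the color Lie algebra obtained from $\mathfrak{sl}_2$ by Scheunert's twisting procedure \cite{Sch}.

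\begin{example}\label{counter}
Let $G=\{1,g_1,g_2,g_3\}$ be the Klein four-group, with indices read modulo $3$. Let $H$ be generated by $k[G]$ and $y_1,y_2,y_3$, subject to
$$g_iy_i=y_ig_i,\qquad g_iy_j=-y_jg_i\ \ (i\ne j),\qquad y_iy_{i+1}+y_{i+1}y_i=y_{i+2}.$$
Declare $y_i$ to be $(1,g_i)$-primitive. The first two families of relations make $y_iy_{i+1}+y_{i+1}y_i$ a $(1,g_{i+2})$-primitive element, so $H$ is a pointed Hopf algebra with group $G$.

In terms of $e_i=y_ig_{i+1}$, the last relations read $e_ie_{i+1}-e_{i+1}e_i=e_{i+2}$. So $H$ is the skew group algebra $U(\mathfrak{sl}_2)*G$. For the PBW filtration, the associated graded algebra is $k[e_1,e_2,e_3]*G$, with $G$ acting faithfully on the polynomial ring. This algebra is prime and noetherian. Hence $H$ is prime and noetherian, and $\GK H=3$.

In the same associated graded algebra, the $y_i$ generate a skew polynomial ring, which is the Nichols algebra of their span. So the PBW filtration is the coradical filtration, and $P_{g_i}(H)=ky_i+k(1-g_i)$, while $P_1(H)=0$.

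Let $K$ be any Hopf subalgebra of $H$. If $K$ contains an element $y_i+c(1-g_i)$, then it contains $g_i$ and $y_i$. If this happens for two values of $i$, then $K=H$. Otherwise $\dim V(K)\le1$, and $\GK K\le1$ by \eqref{rankone}. Therefore $H$ has no Hopf subalgebra of GK-dimension $2$.
\end{example}

\begin{example}\label{counter2}
Let $G$ be any torsion abelian group containing a Klein four-group $\{1,g_1,g_2,g_3\}$. Let $e_1,e_2,e_3$ be the basis of $\mathfrak{sl}_2$ used above. The tensor product algebra $H=U(\mathfrak{sl}_2)\ot k[G]$ is a pointed Hopf algebra of GK-dimension $3$, with $\Delta(e_i)=e_i\ot1+g_i\ot e_i$. As before, $V(H)$ has basis $e_1,e_2,e_3$. A Hopf subalgebra $K$ with $\dim V(K)\ge2$ contains $U(\mathfrak{sl}_2)$, so it has GK-dimension $3$. If $\dim V(K)\le1$, then $\GK K\le1$, by \eqref{rankone} applied to the affine Hopf subalgebras of $K$. So again no Hopf subalgebra has GK-dimension $2$.
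\end{example}

\begin{remark}
We expect that, for abelian $G$, the conclusion of Theorem \ref{main} can fail only when $G$ is torsion and contains $(\mathbb{Z}/2)^2$. We have not proved this. When $G$ is finite with elements of order $2$ or $3$, our proofs of Lemma \ref{twin} and of the type II case of Proposition \ref{structure} break down. When $G_0$ is not abelian, our method would require information on Nichols algebras of finite GK-dimension over non-abelian groups that does not seem to be available.
\end{remark}

\end{document}
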